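\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notations}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\rk}{\mathbf{R}}
\newcommand{\brk}{\underline{\mathbf{R}}}
\newcommand{\Det}{\operatorname{det}}
\DeclareMathOperator{\per}{perm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Alternating Forms and the Border Rank of Determinant Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
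Han, Ju, and Kim used the representation theory of $\operatorname{SL}_n$ to
prove that the $n\times n$ determinant tensor has border rank at least
$n^{n-1}/(n-1)!$ in characteristic zero. We give a short proof which needs
only the basic properties of alternating multilinear forms. Its one
nontrivial step is to set two variables equal. The same proof works in every
characteristic $p>(n+1)/2$, so the separation of the determinant from the
permanent by tensor rank holds in this range as well.
\end{abstract}

\keywords{tensor rank, border rank, Koszul flattening, alternating form,
determinant, permanent}
\subjclass[2020]{Primary 14N07, Secondary 15A15, 15A69}

\maketitle

\section{Introduction}

How many decomposable tensors are needed to add up to a given tensor $T$? The
answer is the tensor rank $\rk(T)$, and allowing limits of such sums leads to
the border rank $\brk(T)\le\rk(T)$. These numbers have served as measures of
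complexity since Strassen's work on matrix multiplication \cite{Str}, but good
lower bounds are available for few explicit tensors.

The determinant and the permanent are natural test cases, because comparing
them has been a theme of algebraic complexity since Valiant \cite{Val}. If
$e_1,\dots,e_n$ is the standard basis of $V=\K^n$, the corresponding tensors
in $V^{\otimes n}$ are
\[
\Det_n=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,
e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(n)},
\qquad
\per_n=\sum_{\sigma\in\mathfrak S_n}
e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(n)}.
\]
Derksen \cite{Der} showed that $\rk(\Det_n)\ge\binom{n}{\lfloor n/2\rfloor}$.
Improvements were given by Krishna--Makam \cite{KM} for small $n$ and by
Houston--Goucher--Johnston \cite{HGJ}; see \cite{JCK} for recent upper bounds.
The main theorem of Han--Ju--Kim \cite[Theorem 4.2]{HJK} is the much stronger
inequality
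\begin{equation}\label{eq:main}
\brk(\Det_n)\ \ge\ \frac{n^{n-1}}{(n-1)!}\ =\ \frac{n^n}{n!}
\end{equation}
in characteristic zero. Theirs is the only earlier proof that we know of.

The proof in \cite{HJK} shows that a certain recursive Koszul flattening of
$\Det_n$, in the sense of \cite{LO,HOOS}, is invertible. The flattening is
factored into maps
$\rho_k\colon\Lambda^{k+1}V\otimes\Lambda^kV\to\Lambda^kV\otimes\Lambda^{k+1}V$.
Each $\rho_k$ is analyzed over $\mathbb C$ by decomposing its source with
Pieri's formula, following a highest weight vector of each summand through an
auxiliary diagram, and applying Schur's lemma. The conclusion is then
transferred to other fields of characteristic zero.

We take two things from \cite{HJK}: the flattening, which we transpose, and
the idea of treating one tensor factor at a time. Our contribution is to
remove all of the representation theory. After transposing, a vector in the
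kernel is a function of several vectors, and we may set two of its arguments
equal. This substitution shows by induction that the relevant function is
alternating in \emph{all} its arguments, and then the equation it satisfies
reads $(k+1)f=0$ (Lemma \ref{lem:exchange}). No decomposition into
irreducibles, inner product, or change of field is involved, and so the proof
also covers large positive characteristic (Table \ref{table}).

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Source & $n$ & $\cha(\K)$ & Method\\
\hline
\cite[Theorem 4.2]{HJK} & all & $0$ & $\operatorname{SL}_n$-representations\\
\cite[Theorem 4.5]{HJK} & $4$ & $p\ge3$ & computer calculation\\
\cite[Theorem 4.5]{HJK} & $5$ & $p\ge5$ & computer calculation\\
Theorem \ref{thm:main} & all & $0$ or $p>(n+1)/2$ & substitution\\
\hline
\end{tabular}
\vspace{5pt}
\caption{Proofs of the inequality \eqref{eq:main}}
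\label{table}
\end{table}

In particular, we recover the separation
\[
\rk(\per_n)\le2^{n-1}<\frac{n^{n-1}}{(n-1)!}\le\brk(\Det_n)\le\rk(\Det_n)
\qquad(n\ge3)
\]
of \cite{HJK}, now in the whole range of the last row of the table. We do not
reprove the other computer-assisted results of \cite{HJK}, namely
$\rk(\Det_4)=12$ and the bounds for small permanents, nor the equality
$\brk(\Det_4)=12$ of \cite{HJK2}.

Section \ref{sec:prelim} collects the definitions. In Section
\ref{sec:flattening} we describe the flattening in terms of alternating forms.
Section \ref{sec:det} contains the proof of \eqref{eq:main}, and Section
\ref{sec:perm} the comparison with the permanent. The proof of
\eqref{eq:main} does not depend on any cited result.

\section{Preliminaries}\label{sec:prelim}

\begin{ntn}
We fix the following.
\begin{itemize}
\item $\K$ is a field, $n\ge1$ is an integer, and $V=\K^n$;
\item $\mathfrak S_k$, for $k\le n$, is the group of permutations of
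$\{1,\dots,n\}$ which fix $k+1,\dots,n$;
\item a \emph{form} is a $\K$-valued multilinear function of several vectors
in $V$.
\end{itemize}
\end{ntn}

\subsection{Tensor Rank}

\begin{dfn}[Tensor rank and border rank]
Write $Z_r\subset V^{\otimes n}$ for the set of sums of $r$ tensors of the
shape $v_1\otimes\cdots\otimes v_n$. The \emph{tensor rank} $\rk(T)$ is the
least $r$ with $T\in Z_r$. The \emph{border rank} $\brk(T)$ is the least $r$
such that $T$ lies in the Zariski closure of $Z_r$.
\end{dfn}

\subsection{Alternating Forms}

A form is \emph{alternating} in a group of its arguments if it vanishes
whenever two of them are equal. It then changes sign when two of them are
exchanged. Let $A_k$ be the space of alternating forms in $k$ vectors. Its
dimension is $\binom nk$. In particular $A_k=0$ for $k>n$, and an element of
$A_n$ is determined by its value at $(e_1,\dots,e_n)$.

For $v\in V$ and $1\le k\le n$, let $\iota_v\colon A_k\to A_{k-1}$ be the map
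which substitutes $v$ for the first argument. If $v\ne0$, its image consists
of forms which descend to $V/\K v$. Hence, for every $v$,
\begin{equation}\label{eq:contraction}
\rank(\iota_v\colon A_k\to A_{k-1})\le\binom{n-1}{k-1}=\frac kn\dim A_k .
\end{equation}

\section{Recursive Koszul Flattening}\label{sec:flattening}

Put $E=A_1\otimes A_2\otimes\cdots\otimes A_n$. We regard an element of $E$ as
a form
\[
F(x_1;\ x_2,Y_2;\ \dots;\ x_n,Y_n),
\]
where $x_j$ is a vector and $Y_j$ is a list of $j-1$ vectors, which is
alternating in each group $(x_j,Y_j)$. For $T\in V^{\otimes n}$, let
$\Phi(T)\colon E\to A_0\otimes\cdots\otimes A_{n-1}$ be the map which
substitutes $T$ for $x_1,\dots,x_n$. That is, $\Phi$ is linear in $T$ and
\[
\Phi(v_1\otimes\cdots\otimes v_n)=\iota_{v_1}\otimes\cdots\otimes\iota_{v_n}.
\]
Up to the usual identifications, $\Phi(T)$ is the transpose of the recursive
Koszul flattening used in \cite[Section 4]{HJK}. The following is the standard
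rank method for this map.

\begin{pro}[Rank method]\label{pro:rank}
If $\Phi(T)$ is injective, then $\brk(T)\ge n^n/n!$.
\end{pro}

\begin{proof}
Matrix rank is multiplicative under tensor products. So by
\eqref{eq:contraction}, each $\Phi(v_1\otimes\cdots\otimes v_n)$ has rank at
most
\[
m=\prod_{k=1}^n\frac kn\dim A_k=\frac{n!}{n^n}\dim E .
\]
By subadditivity of rank, the minors of $\Phi$ of size $rm+1$ vanish on $Z_r$,
and hence on its closure. Taking $r=\brk(T)$ gives
$\dim E=\rank\Phi(T)\le rm$.
\end{proof}

\section{Determinant Tensors}\label{sec:det}

\begin{lem}\label{lem:exchange}
Let $\cha(\K)=0$ or $\cha(\K)=p>(n+1)/2$. Let $k\ge0$, and let
$f(x_1,\dots,x_k;\,y_0,\dots,y_k)$ be a form which is alternating in the $x$'s
and alternating in the $y$'s. Suppose that, identically,
\begin{equation}\label{eq:exchange}
f(x_1,\dots,x_k;\,y_0,\dots,y_k)=
\sum_{i=1}^k f(x_1,\dots,x_{i-1},y_0,x_{i+1},\dots,x_k;\,x_i,y_1,\dots,y_k).
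\end{equation}
Then $f=0$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ the sum is empty, so $f=0$.

Let $k\ge1$. Fix $v\in V$ and put $x_k=y_k=v$ in \eqref{eq:exchange}. The
summand with $i=k$ vanishes, since $v$ occurs twice in its second group. What
remains is \eqref{eq:exchange}, with $k-1$ in place of $k$, for the form
\[
f(x_1,\dots,x_{k-1},v;\ y_0,\dots,y_{k-1},v).
\]
This form is zero by induction. Thus $f$ vanishes whenever $x_k=y_k$, and,
reordering within each group, whenever any $x_i$ equals any $y_j$. So $f$ is
alternating in all of its $2k+1$ arguments. Every summand in
\eqref{eq:exchange} therefore equals $-f$, and we obtain
\[
(k+1)f=0 .
\]
If $k+1\ne0$ in $\K$, we are done. Otherwise $2k+1\ge2p-1>n$, and
$f\in A_{2k+1}=0$.
\end{proof}

\begin{thm}\label{thm:main}
If $\cha(\K)=0$ or $\cha(\K)=p>(n+1)/2$, then
$\brk(\Det_n)\ge\dfrac{n^{n-1}}{(n-1)!}$.
\end{thm}

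\begin{proof}
By Proposition \ref{pro:rank}, it suffices to show that $\Phi(\Det_n)$ is
injective. Let $F$ be in its kernel, and for $1\le k\le n$ put
\[
F_k=\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\,
F(x_{\sigma(1)};\ x_{\sigma(2)},Y_2;\ \dots;\ x_{\sigma(n)},Y_n).
\]
The form $F_n$ is alternating in $x_1,\dots,x_n$, and setting
$(x_1,\dots,x_n)=(e_1,\dots,e_n)$ turns it into $\Phi(\Det_n)F=0$. Hence
$F_n=0$.

Suppose that $F_{k+1}=0$, where $1\le k<n$. The form $F_k$ is alternating in
the $k$ vectors $x_1,\dots,x_k$. It is also alternating in the $k+1$ vectors
$(x_{k+1},Y_{k+1})$, which $\mathfrak S_k$ does not move. The identity and the
transpositions $(i\ \,k{+}1)$, $1\le i\le k$, represent the left cosets of
$\mathfrak S_k$ in $\mathfrak S_{k+1}$, so
\begin{equation}\label{eq:step}
F_{k+1}=F_k-\sum_{i=1}^k
\bigl(F_k\text{ with $x_i$ and $x_{k+1}$ exchanged}\bigr).
\end{equation}
Thus, for any fixed values of the other variables, $F_k$ satisfies
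\eqref{eq:exchange} with $(y_0,\dots,y_k)=(x_{k+1},Y_{k+1})$. By Lemma
\ref{lem:exchange}, $F_k=0$.

Descending from $k=n-1$ to $k=1$, we conclude that $F=F_1=0$.
\end{proof}

This completes the proof of \eqref{eq:main}. The two remarks below are not
needed for it.

\begin{rem}
We claim no novelty for the statement of Lemma \ref{lem:exchange}. Over
$\mathbb C$ it is dual to the invertibility of $\rho_k$
\cite[Lemma 4.1]{HJK}. In coordinates, it amounts to the invertibility of
inclusion matrices of $j$-subsets in $(j+1)$-subsets of a $(2j+1)$-set, which
is known by \cite{Got} in characteristic zero and by \cite{Wil} in
characteristic $p$. The identity \eqref{eq:exchange} is the single exchange,
or Garnir, relation for tableaux \cite[Sections 7.4 and 8.1]{Ful}, imposed
here on a column followed by a longer one; related operators are studied in
\cite{BF,MMS}. The case $k=1$ is the classical braid lemma: in characteristic
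$\ne2$, a trilinear form which is symmetric in its first two arguments and
alternating in its last two is zero.
\end{rem}

\begin{rem}
The hypothesis on $p$ is exactly the condition for $\Phi(\Det_n)$ to be
injective. Indeed, $F_k$ lies in the space
\[
E_k=A_k\otimes(A_0\otimes\cdots\otimes A_{k-1})\otimes
(A_{k+1}\otimes\cdots\otimes A_n),
\]
whose dimension does not depend on $k$. Formula \eqref{eq:step} defines maps
$E_k\to E_{k+1}$, which act only on the factors $A_k\otimes A_{k+1}$, and
their composite is $\Phi(\Det_n)$. If $2p-1\le n$, then every element of
$A_{2p-1}\ne0$ satisfies \eqref{eq:exchange} with $k=p-1$. So one of these
square matrices is singular, and so is their product.

Hence the primes dividing the determinant of the flattening are precisely
those with $p\le(n+1)/2$. This agrees with the values $2^{32}$ for $n=4$ and
$2^{1600}3^{25}$ for $n=5$ found by computer in the proof of
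\cite[Theorem 4.5]{HJK}.
\end{rem}

Some restriction on the characteristic is also necessary for
\eqref{eq:main} itself. In characteristic $2$ one has $\rk(\Det_n)\le2^n-n$
\cite[Corollary 13]{HGJ}, with equality over $\mathbb F_2$ \cite{Rag}, and for
$n=6$ this gives $58<6^6/6!=64.8$. We do not know the answer to the following.

\begin{question}
Does \eqref{eq:main} hold for every $n$ in odd characteristic?
\end{question}

\section{Permanent Tensors}\label{sec:perm}

When $\cha(\K)\ne2$, Glynn's formula \cite{Gly} states that
\[
\per_n=\frac1{2^{n-1}}\sum_{\delta\in\{\pm1\}^n,\ \delta_1=1}
\delta_1\cdots\delta_n\,(\delta_1e_1+\cdots+\delta_ne_n)^{\otimes n}.
\]

\begin{cor}
If $n\ge3$, and $\cha(\K)=0$ or $\cha(\K)=p>(n+1)/2$, then
$\rk(\per_n)\le2^{n-1}<\brk(\Det_n)$.
\end{cor}

\begin{proof}
The hypotheses exclude characteristic $2$, so Glynn's formula gives the first
inequality. The numbers $a_j=j^j/j!$ satisfy $a_2=2$ and
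$a_{j+1}/a_j=(1+1/j)^j>2$ for $j\ge2$. Hence $a_n>2^{n-1}$, and Theorem
\ref{thm:main} gives the second inequality.
\end{proof}

\end{document}
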